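\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\tmr}{\operatorname{tmr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\F}{\mathbb{F}}

\title{A simple proof that inversion numbers of dijoins are far from additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To invert a set of vertices in a tournament $D$ is to reverse every arc inside that set, and the inversion number $\inv(D)$ is the least number of inversions that make $D$ transitive. The dijoin $D_1\to D_2$ consists of disjoint copies of $D_1$ and $D_2$ with all arcs between them directed towards $D_2$.

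Behague and Cromwell, and also Williams, recently showed that $\inv(D_1\to D_2)$ can be as small as $(\frac12+o(1))(\inv(D_1)+\inv(D_2))$. We give a short, self-contained proof of this and of the corresponding theorem for tournament minimum rank. The examples are built greedily, and are verified by using one elementary fact twice: a symmetric matrix is determined by any set of rows that spans its row space.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $D$ be a tournament. \emph{Inverting} a set $X\subseteq V(D)$ means reversing all arcs with both ends in $X$. The \emph{inversion number} $\inv(D)$ is the least number of sets whose successive inversion makes $D$ transitive. Its study began with Belkhechine, Bouaziz, Boudabbous and Pouzet \cite{BBBP}.

The \emph{dijoin} $D_1\to D_2$ of two tournaments is obtained from their disjoint union by adding an arc from each vertex of $D_1$ to each vertex of $D_2$. Clearly
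\[
\max\{\inv(D_1),\inv(D_2)\}\le \inv(D_1\to D_2)\le \inv(D_1)+\inv(D_2),
\]
and Bang-Jensen, da Silva and Havet \cite{BSH} conjectured that the upper bound is always attained. Alon, Powierski, Savery, Scott and Wilmer \cite{Alon} and Aubian et al.\ \cite{Aubian} found examples in which one inversion can be saved. Attention then turned to the \emph{tournament minimum rank} $\tmr(D)$, a relaxation of $\inv(D)$ introduced by Behague, Johnston, Morrison and Ogden \cite{BJMO} (see Section~\ref{sec:tmr}), which was conjectured to be additive in \cite{BG}.

Behague and Cromwell \cite{BC} showed that for both parameters it is the \emph{lower} bound that can be asymptotically attained. The following are their Theorems 1.1 and 1.2, the second in an explicit form that holds for every $n$.

\begin{thm}\label{T1}
For every $\varepsilon>0$ there are tournaments $D_1$ and $D_2$, both of arbitrarily large inversion number, for which
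\[
\inv(D_1\to D_2)\le\left(\frac12+\varepsilon\right)\bigl(\inv(D_1)+\inv(D_2)\bigr).
\]
\end{thm}

\begin{thm}\label{T2}
For every $n\ge1$ there are $n$-vertex tournaments $D_1$ and $D_2$ with
\[
n-\sqrt{2n\log_2(12n)}<\tmr(D_i)\le n \qquad (i=1,2)
\]
and
\[
\tmr(D_1\to D_2)\le\inv(D_1\to D_2)\le n.
\]
In particular, $\tmr(D_1\to D_2)\le\left(\frac12+o(1)\right)\bigl(\tmr(D_1)+\tmr(D_2)\bigr)$ as $n\to\infty$.
\end{thm}

There are two earlier proofs. Behague and Cromwell pair an invertible symmetric matrix $B$ with $LB^{-1}L^{\top}$, where $L$ is the lower triangular all-ones matrix. They then apply MacWilliams' enumeration of symmetric matrices by rank \cite{MacW}, and return to inversions through the inequality $\inv\le\tmr+1$ of \cite{BJMO}. Williams \cite{Wil} gives a shorter proof of Theorem~\ref{T1}, which pairs a random unitriangular matrix $A$ with $(A^{\top})^{-1}L$. It shows that each of the two matrices encodes a uniformly random tournament, and then quotes the theorem of \cite{Alon} that a random tournament has inversion number $n-O(\sqrt{n\log n})$. That theorem in turn rests on an estimate for the rank of a random symmetric matrix.

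Our proof quotes no results. It inverts no matrix and does not need to identify the distribution of the second tournament. Both the analysis of the pairing and the rank estimate are replaced by one three-line lemma, Lemma~\ref{lem:rows}.

The ingredients should be credited as follows. The alternating order used below is the key idea of \cite{BC} and \cite{Wil}, and the pairs of tournaments that we obtain are the same as those of Williams. Fixing one vertex with each inversion is the usual way to bound $\inv(D)$ by the number of vertices; see \cite{BBBP,Aubian}. Lemma~\ref{lem:rows} is the symmetric case of a standard fact, which Golovnev, Regev and Weinstein \cite[Lemma 2]{GRW} used to count matrices of low rank. Corollary~\ref{cor:count} is a version of the random tournament bound of \cite{Alon,Aubian}, and takes the same union bound over orders. Our contribution is to notice that this one lemma controls the greedy construction as well as the count, so that nothing else is needed.

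Section~\ref{sec:prelim} contains the lemma and the count. The theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} has some closing comments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Tournaments are labelled, so there are $2^{\binom n2}$ of them on $[n]=\{1,\dots,n\}$. We identify a linear order with the transitive tournament in which $u\to v$ whenever $u<v$. Matrices and vectors are over $\F_2$. We write
\[
s(n)=\sqrt{2n\log_2(12n)}.
\]

\subsection{Tournament Minimum Rank}\label{sec:tmr}

\begin{defn}[\cite{BJMO}]
A symmetric matrix $M$ indexed by $V(D)$ is a \emph{decycling matrix} for the tournament $D$ if reversing the arcs $uv$ with $M_{uv}=1$ makes $D$ transitive. The diagonal of $M$ is unrestricted. The least rank of such a matrix is denoted by $\tmr(D)$.
\end{defn}

\begin{obs}\label{obs:gram}
Let $X_1,\dots,X_p\subseteq V(D)$ have indicator vectors $x_1,\dots,x_p$, and put
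\[
M=x_1x_1^{\top}+\dots+x_px_p^{\top}.
\]
This matrix is symmetric and has rank at most $p$. Its entry $M_{uv}$ is the parity of the number of sets containing both $u$ and $v$, so inverting $X_1,\dots,X_p$ reverses the arc $uv$ exactly when $M_{uv}=1$. In particular, $\tmr(D)\le\inv(D)$.
\end{obs}

\subsection{Counting Arguments}
We say that a set $S$ of indices \emph{spans} a matrix if the rows indexed by $S$ span its row space.

\begin{lemma}\label{lem:rows}
Let $M$ and $M'$ be symmetric matrices on the same index set. If $S$ spans both, and they have the same rows indexed by $S$, then $M=M'$.
\end{lemma}

\begin{proof}
The two matrices have the same row space, and hence the same kernel. By symmetry, their columns indexed by $S$ also agree and span the column space. So for any vector $y$ there is a vector $z$ supported on $S$ with $My=Mz$. Then $y-z\in\ker M=\ker M'$, and therefore $M'y=M'z=Mz=My$.
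\end{proof}

\begin{cor}\label{cor:count}
Fewer than $3^{-n}\,2^{\binom n2}$ tournaments $D$ on $[n]$ satisfy $\tmr(D)\le n-s(n)$.
\end{cor}

\begin{proof}
Let $t=\lceil s(n)\rceil$. If $t>n$ there are no such tournaments, so assume $t\le n$. Each such $D$ has a decycling matrix $M$ spanned by a set $S$ of size $n-t$. We can recover $D$ from $M$ and the linear order that $M$ produces, and by Lemma~\ref{lem:rows} we can recover $M$ from $S$ and the rows indexed by $S$.

There are $n!$ orders and at most $2^n$ sets $S$. The rows indexed by $S$ give all of the symmetric matrix $M$ except for a $t\times t$ principal submatrix, so they can be filled in at most $2^{\binom{n+1}2-\binom{t+1}2}$ ways. The number of tournaments in question is therefore at most
\[
n!\,2^n\,2^{\binom{n+1}2-\binom{t+1}2}
=\frac{n!\,4^n}{2^{\binom{t+1}2}}\,2^{\binom n2}
<3^{-n}\,2^{\binom n2},
\]
because $2^{\binom{t+1}2}>2^{t^2/2}\ge(12n)^n\ge 3^n\,4^n\,n!$.
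\end{proof}

\section{Proof of Main Results}\label{sec:main}

The idea is as follows. In a tournament on $2n$ vertices, $n$ inversions are enough to orient all arcs meeting $n$ chosen vertices in any way we like. Starting from a transitive tournament, we use them to create a dijoin $D\to D^*$ in which $D$ is prescribed and $D^*$ is whatever appears on the other $n$ vertices. If the two halves alternate in the starting order, then Lemma~\ref{lem:rows} shows that $D^*$ nearly determines $D$. Hence $D^*$, like $D$, can only rarely have small tournament minimum rank.

\begin{prop}\label{prop:greedy}
There is a map $D\mapsto D^*$ from the set of tournaments on $[n]$ to itself such that
\begin{enumerate}
\item $\inv(D\to D^*)\le n$ for every $D$, and
\item every tournament has at most $2^n$ preimages.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U=\{u_1,\dots,u_n\}$ and $V=\{v_1,\dots,v_n\}$ be disjoint copies of $[n]$, and let $R$ be the transitive tournament
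\[
v_1<u_1<v_2<u_2<\dots<v_n<u_n.
\]
Given a tournament $D$ on $U$, call an arc meeting $U$ \emph{correct} if it belongs to $D$ or goes from $U$ to $V$. Start from $R$ and, for $i=1,\dots,n$ in turn, invert the set $X_i$ consisting of $u_i$ and all vertices currently joined to $u_i$ by an incorrect arc. Step $i$ makes every arc at $u_i$ correct. No later set then contains $u_i$, so these arcs stay correct. We thus finish with $D\to D^*$ for some tournament $D^*$ on $V$. The same $n$ inversions take $D\to D^*$ back to $R$, which proves (1).

For (2), let $M$ be the matrix of $X_1,\dots,X_n$ from Observation~\ref{obs:gram}. It has rank at most $n$, and its off-diagonal entries record where $D\to D^*$ differs from $R$. In particular,
\[
M_{v_ju_i}=1 \quad\text{if and only if}\quad j\le i.
\]
This block is triangular with ones on its diagonal, so the $n$ rows indexed by $V$ are linearly independent, and hence $V$ spans $M$. These rows are determined by $D^*$ and the $n$ diagonal entries $M_{v_jv_j}$. By Lemma~\ref{lem:rows} they determine $M$, and $M$ determines $D$. So at most $2^n$ tournaments $D$ give the same $D^*$.
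\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\mathcal B$ be the set of tournaments on $[n]$ with $\tmr\le n-s(n)$. By Proposition~\ref{prop:greedy}(2) and Corollary~\ref{cor:count}, the number of $D$ with $D\in\mathcal B$ or $D^*\in\mathcal B$ is at most
\begin{equation}\label{eq:bad}
(1+2^n)\,|\mathcal B|<\frac{1+2^n}{3^n}\,2^{\binom n2}\le 2^{\binom n2}.
\end{equation}
So for some $D$, neither $D_1=D$ nor $D_2=D^*$ lies in $\mathcal B$. This gives the lower bound on $\tmr(D_i)$, and the upper bound holds because a decycling matrix for $D_i$ has only $n$ rows. Finally, $\tmr(D_1\to D_2)\le\inv(D_1\to D_2)\le n$ by Observation~\ref{obs:gram} and Proposition~\ref{prop:greedy}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The tournaments of Theorem~\ref{T2} satisfy $\inv(D_i)\ge\tmr(D_i)>n-s(n)$. Since $s(n)=o(n)$, both inversion numbers tend to infinity with $n$, and for all sufficiently large $n$,
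\[
\frac{\inv(D_1\to D_2)}{\inv(D_1)+\inv(D_2)}\le\frac{n}{2(n-s(n))}\le\frac12+\varepsilon.\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

By \eqref{eq:bad}, all but an exponentially small proportion of the tournaments on $[n]$ can serve as $D_1$, and the partner $D_1^*$ is computed directly by the greedy procedure. The only non-constructive step is thus the choice of $D_1$. The problem of finding explicit examples, raised in \cite{BC}, is not resolved by our argument.

\bigskip

The map $D\mapsto D^*$ is in fact a bijection. Indeed, the incidence matrix of $X_1,\dots,X_n$ with $U$ is unitriangular, which identifies our pairs with those of Williams \cite{Wil}, who shows that both members are uniformly distributed. We can do without this because a factor of $2^n$ is negligible beside the $n!$ orders already counted in Corollary~\ref{cor:count}.

\bigskip

Behague and Cromwell also show that additivity fails for every prescribed pair of sufficiently large values of $\inv(D_1)$ and $\inv(D_2)$ \cite[Theorem 1.4]{BC}. They deduce this from Theorem~\ref{T1} and a result of Wang, Yang and Lu \cite{WYL}, and their deduction applies unchanged.

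\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon, E.~Powierski, M.~Savery, A.~Scott and E.~Wilmer,
Invertibility of digraphs and tournaments,
\emph{SIAM J. Discrete Math.} 38 (2024), 327--347.

\bibitem{Aubian}
G.~Aubian, F.~Havet, F.~H\"orsch, F.~Klingelhoefer, N.~Nisse, C.~Rambaud and Q.~Vermande,
Problems, proofs, and disproofs on the inversion number,
\emph{Electron. J. Combin.} 32(1) (2025), P1.42.

\bibitem{BSH}
J.~Bang-Jensen, J.~Costa Ferreira da Silva and F.~Havet,
On the inversion number of oriented graphs,
\emph{Discrete Math. Theor. Comput. Sci.} 23(2) (2022), \#8.

\bibitem{BC}
N.~Behague and J.~Cromwell,
On the failure of additivity of inversion numbers for dijoins,
arXiv:2610.13798 (2026).

\bibitem{BG}
N.~Behague and P.~Gaudart-Wifling,
A case of the dijoin conjecture on inverting oriented graphs,
arXiv:2509.10232 (2025).

\bibitem{BJMO}
N.~Behague, T.~Johnston, N.~Morrison and S.~Ogden,
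A note on inverting the dijoin of oriented graphs,
\emph{Electron. J. Combin.} 32(1) (2025), P1.44.

\bibitem{BBBP}
H.~Belkhechine, M.~Bouaziz, I.~Boudabbous and M.~Pouzet,
Inversion dans les tournois,
\emph{C. R. Math. Acad. Sci. Paris} 348 (2010), 703--707.

\bibitem{GRW}
A.~Golovnev, O.~Regev and O.~Weinstein,
The minrank of random graphs,
arXiv:1607.04842 (2016).

\bibitem{MacW}
J.~MacWilliams,
Orthogonal matrices over finite fields,
\emph{Amer. Math. Monthly} 76 (1969), 152--164.

\bibitem{WYL}
H.~Wang, Y.~Yang and M.~Lu,
The inversion number of dijoins and blow-up digraphs,
arXiv:2404.14937 (2024).

\bibitem{Wil}
K.~Williams,
Inverting dependently random tournaments,
arXiv:2610.30185 (2026).

\end{thebibliography}

\end{document}
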